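\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pot}{\mathsf{Pot}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Div}{\mathsf{Div}}
\newcommand{\hPot}{\widehat{\mathsf{Pot}}}
\newcommand{\hDiv}{\widehat{\mathsf{Div}}}
\newcommand{\Aev}{\mathcal{A}^{\mathrm{ev}}}
\newcommand{\Aodd}{\mathcal{A}^{\mathrm{odd}}}
\newcommand{\cC}{\mathcal{C}}
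\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vkap}{\varkappa}

\begin{document}

\title[The global inverse problem for sinh-Gordon]{The global inverse spectral problem\\ for simply periodic solutions\\ of the sinh-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse spectral problem for periodic Cauchy data of the elliptic sinh-Gordon equation is solved without any genericity assumption. For complex Cauchy data the spectral map is shown to be biholomorphic onto an explicitly characterized open set of divisors, multiple points included. Real Cauchy data correspond bijectively to \emph{all} unitary asymptotic monodromies with the natural sign normalization. Their spectral curves are characterized, and those of finite type are shown to be dense. Finally, the height of the largest symmetric strip on which a real solution exists is identified with the exponential decay rate of its spectral data.
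\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the inverse spectral problem for periodic Cauchy data, or \emph{potentials}, $(u,u_y)\in W^{1,2}([0,1])\times L^2([0,1])$ of the sinh-Gordon equation
$$ \Delta u+\sinh(u)=0\;. $$
Our aim is to determine exactly which spectral data occur, for complex and for real potentials.

Real solutions describe surfaces of constant mean curvature without umbilics. The doubly periodic ones are of finite type, and were described in terms of compact spectral curves by \textsc{Pinkall} and \textsc{Sterling} \cite{PS}, \textsc{Hitchin} \cite{Hi} and \textsc{Bobenko} \cite{Bo}. With only one period the spectral curve generally has infinite genus. The theory for this case is due to \textsc{Klein} \cite{K}, who follows the model of \textsc{P\"oschel} and \textsc{Trubowitz} \cite{PT} and uses Darboux coordinates of \textsc{Knopf} \cite{Kn}. His main result, \cite[Theorem~15.1]{K}, concerns \emph{tame} potentials, whose spectral divisor $\{(\lambda_k,\mu_k)\}$ has pairwise distinct $\lambda_k$. It states that the spectral map is a diffeomorphism from these onto some open and dense set of tame divisors. Three questions remain: how to treat the potentials that are not tame, which divisors lie in the image, and which spectral data belong to real potentials.

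We are not aware of an answer to these questions in later work. \textsc{Kappeler} and \textsc{Widmer} \cite{KW} study the corresponding operator for the hyperbolic equation, near its self-adjoint real form; the real form relevant here is not self-adjoint. For Hill's operator the periodic spectra were characterized by \textsc{Marchenko} and \textsc{Ostrovskii} \cite{MO}, and for non-self-adjoint Dirac operators by \textsc{Tkachenko} \cite{Tk} and \textsc{Makin} \cite{Ma}. Those problems have one essential singularity in the spectral parameter. Ours has two, and they are exchanged by the reality condition.

The results are as follows. Sections~\ref{Se:asymp} and \ref{Se:div} set up the space $\Mon$ of asymptotic monodromies and a manifold $\hDiv$ of divisors in which a multiple point carries a jet. The tame divisors are open and dense in $\hDiv$. These two sections adapt results of \cite[Sections~5--12]{K}. We include short proofs, because we need holomorphic dependence at every point.

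In Section~\ref{Se:normal} we show that near $\lambda=\infty$ every asymptotic monodromy is that of a Dirac system, up to factors which are holomorphic at $\infty$. In Section~\ref{Se:inverse} the normal forms at $\lambda=\infty$ and $\lambda=0$ are glued together. This gives the main result, Theorem~\ref{T:main}: \emph{the spectral map is biholomorphic on all potentials, taken modulo $2\pi i$, and its image is described by an interpolation condition on the divisor.} Here we allow $e^{u/2}$ to have any winding number. The theorem also shows that the density statement in \cite[Theorem~15.1]{K} holds only after this extension, see Remark~\ref{R:compare}.

In Section~\ref{Se:real} we find that for real potentials there is no obstruction at all: \emph{every unitary asymptotic monodromy with the right sign comes from exactly one real potential} (Theorem~\ref{T:real}). We deduce a characterization of the spectral curves of real potentials. We also show that every real potential is a limit of real potentials of finite type; \cite[Corollary~15.6]{K} approximates tame potentials by complex ones.

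In Section~\ref{Se:strip} we turn to solutions on strips. By \cite[Theorem~20.1]{K} their spectral data approach closed gaps exponentially fast. Theorem~\ref{T:strip} adds the converse for real potentials, with no loss in the height of the strip.

Several tools are taken from elsewhere. The charts of $\hDiv$ are modelled on \textsc{Mumford}'s description of divisors \cite{Mu}. The integral equation in Section~\ref{Se:normal} is that of \textsc{Beals} and \textsc{Coifman} \cite{BC}. Solutions of sinh-Gordon have been produced by loop group factorization by \textsc{Dorfmeister}, \textsc{Pedit} and \textsc{Wu} \cite{DPW} and, on two circles as here, by \textsc{McIntosh} \cite{Mc}; that this factorization never fails in the real case is part of their theory. What we add is that it reaches every asymptotic monodromy. The approximation by finite type potentials uses the truncation of perturbed Fourier coefficients, as in \textsc{Klein} and \textsc{Kilian} \cite{KK}. The quantities $\varrho_k$ of Section~\ref{Se:strip} correspond to the spectral triangles which measure smoothness for Hill and Dirac operators, see the survey \cite{DM} of \textsc{Djakov} and \textsc{Mityagin}.

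\section{The asymptotic of the monodromy}
\label{Se:asymp}

We use the parameter $\xi\in\C^*$, call $\xi=\infty$ and $\xi=0$ the \emph{ends}, and put
$$ \lambda=\xi^2,\quad t=\tfrac14\xi,\quad \zeta=\tfrac14(\xi+\xi^{-1}),\quad w=e^{|\IM\zeta|},\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad L=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. $$
Matrices carry the operator norm. A matrix function $X$ is \emph{twisted} if $X(-\xi)=LX(\xi)L$, and we put $X^*(\xi)=\overline{X(1/\bar\xi)}{}^{\,T}$.

For a function $u$ of $z=x+iy$ let $g=e^{uL/4}$ and
\begin{equation}\label{eq:alpha}
\alpha=\tfrac14\bigl(\xi\,gJg^{-1}-u_zL\bigr)\,\dd z+\tfrac14\bigl(\xi^{-1}g^{-1}Jg+u_{\bar z}L\bigr)\,\dd\bar z\;.
\end{equation}
Writing $\alpha=U\dd z+V\dd\bar z$ one finds $U_{\bar z}-V_z+[U,V]=-\frac18(\Delta u+\sinh u)L$. So $\dd F=\alpha F$ is integrable exactly if $u$ solves the sinh-Gordon equation. We also have
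\begin{equation}\label{eq:gauge}
g^{-1}\alpha g-g^{-1}\dd g=\bigl(tJ-\tfrac12u_zL\bigr)\,\dd z+\tfrac1{4\xi}Je^{uL}\,\dd\bar z\;.
\end{equation}
The $\dd x$-part of $\alpha$ is
\begin{equation}\label{eq:alphax}
\alpha^x=\tfrac14\bigl(\xi\,gJg^{-1}+iu_yL+\xi^{-1}g^{-1}Jg\bigr)\;.
\end{equation}
Conjugation with $\diag(1,\xi)$ turns it into the matrix used in \cite{K}.

For $m\in\Z$ let $\Pot^m$ be the set of complex $(u,u_y)\in W^{1,2}([0,1])\times L^2([0,1])$ with $u(1)-u(0)=4\pi im$, and let $\hPot=\bigcup_m\Pot^m$. These are the potentials for which $e^{u/2}$, and hence $\alpha^x$, extends periodically. The space $\Pot$ of \cite{K} is $\Pot^0$. The \emph{extended frame} is the solution of $F'=\alpha^xF$, $F(0)=\one$, and the \emph{monodromy} of a potential in $\Pot^m$ is $M=(-1)^mF(1)$. Adding $2\pi i$ to $u$ replaces $M$ by $LML$. The potential $(-u,u_y)$ has the frame $F(x,1/\xi)$, and $(\bar u,\bar u_y)$ has the frame $(F^*)^{-1}$.

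We write $f=\ell^2(w^\beta)$ at $\infty$ if the sequence $\sup_{n\le|\xi|\le n+1}|f|\,w^{-\beta}$ is square-summable, and $f=\ell^2(w^\beta)$ at $0$ if this holds for $f(1/\xi)$. It implies $f=o(w^\beta)$. Let $\Aev$ and $\Aodd$ be the Banach spaces of even resp.~odd holomorphic functions on $\C^*$ that are $\ell^2(w)$ at both ends.

\begin{Def}
$\Mon$ is the set of twisted holomorphic maps $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right):\C^*\to\SL(2,\C)$ for which there is $\tau\in\C^*$ such that, with $g_0=\diag(\tau^{-1/2},\tau^{1/2})$,
$$ K:=g_0^{-1}Mg_0=e^{\zeta J}+\ell^2(w)\ \text{ at }\infty,\qquad g_0Mg_0^{-1}=e^{\zeta J}+\ell^2(w)\ \text{ at }0\;. $$
We put $\Delta=\tr M$. The \emph{spectral curve} of $M$ is $\mu^2-\Delta\mu+1=0$.
\end{Def}

This is the twisted form of \cite[Definition~11.1]{K}. With $c_\tau=(\tau\xi+\tau^{-1}\xi^{-1})\sin\zeta/(4\zeta)$, the asymptotic conditions say that
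$$ (\tau,\ a-\cos\zeta,\ d-\cos\zeta,\ c-c_\tau,\ b+c_{1/\tau})\in\C^*\times\Aev\times\Aev\times\Aodd\times\Aodd\;, $$
and we regard $\Mon$ as a subset of this product. To verify holomorphy we use the following fact: a locally bounded map into a Banach space is holomorphic if its compositions with a separating family of continuous linear functionals are (\cite[Theorem~3.1]{AN}, applied on complex lines).

\begin{lem}\label{L:dirac}
Let $q\in L^2([0,l])$ and $|\gamma(x,t)|\le C_0/|t|$ for $|t|\geq\frac14$. Let $E'=(tJ+qL+\gamma)E$ and $E(0)=\one$. Then for $0\le x\le l$ the $\ell^2$-norm of
$$ d_n(x)=\sup_{n\le4|t|\le n+1}\bigl|E(x,t)-e^{xtJ}\bigr|\,e^{-x|\IM t|} $$
is bounded in terms of $l$, $C_0$ and $\|q\|_{L^2}$.
\end{lem}

\begin{proof}
Let $\hat h(t)=\int_{-x}^xh(s)e^{ist}\dd s$ with $h\in L^2$. Then $e^{ixt}\hat h$ lies in the Hardy space $H^2(\IM t>-1)$, with norm at most $C\|h\|_{L^2}$. Choose a point $t_n$ with $\IM t_n\ge0$ in each annulus. A square of side $r$ standing on the line $\IM t=-1$ contains at most $Cr$ of these points. By Carleson's embedding theorem \cite[Theorem~II.3.9]{Ga} we get $\sum_n|e^{ixt_n}\hat h(t_n)|^2\le C\|h\|^2_{L^2}$. Together with the same argument in the lower half-plane this gives
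\begin{equation}\label{eq:PW}
\sum_n\ \sup_{n\le4|t|\le n+1}|\hat h(t)|^2e^{-2x|\IM t|}\le C\|h\|_{L^2}^2\;.
\end{equation}
Because $LJ=-JL$, the difference $R=E-e^{xtJ}$ satisfies
$$ R(x)=\int_0^xe^{(x-2s)tJ}Lq\,\dd s+\int_0^xe^{(x-s)tJ}\gamma\,e^{stJ}\dd s+\int_0^xe^{(x-s)tJ}(qL+\gamma)R\,\dd s\;. $$
We have $|e^{stJ}|=e^{|s\IM t|}$, and \eqref{eq:PW} applies to the first term. Hence $d_n(x)\le e_n(x)+\int_0^x(|q|+4C_0)\,d_n\,\dd s$, where $(e_n(x))_n$ is bounded in $\ell^2$ uniformly in $x$. The inequalities of Minkowski and Gronwall, applied to $(\sum_{n\le N}d_n^2)^{1/2}$, finish the proof.
\end{proof}

\begin{prop}\label{P:direct}
The monodromy is a holomorphic map $\hPot\to\Mon$, and $\tau=e^{-u(0)/2}$. For $x'\le x$ we have
\begin{equation}\label{eq:frame}
g(x)^{-1}F(x)F(x')^{-1}g(x')=e^{(x-x')\zeta J}+\ell^2(w^{x-x'})\quad\text{at }\infty\;,
\end{equation}
and the same holds at $0$ with $g^{-1}$ in place of $g$.
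\end{prop}

\begin{proof}
At $\infty$ we have $\zeta-t=O(1/\xi)$, so \eqref{eq:frame} follows from \eqref{eq:gauge} and Lemma~\ref{L:dirac} with $q=-\frac12u_z$. At $0$ we apply this to $(-u,u_y)$. Since $g(1)=(-1)^mg(0)$, we get $M\in\Mon$. The bounds are locally uniform in the potential, and $M(\xi)$ is holomorphic in the potential for fixed $\xi$.
\end{proof}

\section{Divisors with multiple points and the inverse problem for the monodromy}
\label{Se:div}

For $k\neq0$ let $U_k$ be the part of $\{\,|\zeta-|k|\pi|<1\}$ in $|\xi|>1$ if $k>0$, and in $|\xi|<1$ if $k<0$. The coordinate $s=\zeta-|k|\pi$ maps $U_k$ onto the unit disc. Let $\xi_{k,0}\in U_k$ be the point $s=0$, and $\xi_{0,0}=i$. The zeros of $\sin\zeta$ are the points $\pm\xi_{k,0}$, and they are simple. We identify $U_k$ with its image in the $\lambda$-plane, and count zeros of even or odd functions in the $\lambda$-plane.

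Let $\cZ$ be the set of positive divisors $Z$ on $\{\lambda\ne0\}$ which, for large $N$, consist of one point $\lambda_k=\xi_k^2$ with $\xi_k\in U_k$ for each $|k|>N$ and of $2N+1$ further points, and for which $s_k=s(\xi_k)$ is square-summable. Let $p$ be the monic polynomial whose roots are the further points. Then $(p,(s_k)_{|k|>N})\in\C^{2N+1}\oplus\ell^2$ is a chart of $\cZ$.

A \emph{function on $Z$} assigns to each point $\lambda_*$ of multiplicity $n$ a germ modulo $(\lambda-\lambda_*)^n$. It is described by its values at the $\lambda_k$ with $|k|>N$ and by a polynomial of degree $\le2N$, its residue modulo $p$. The functions with square-summable values form a space $\ell^2(Z)\cong\C^{2N+1}\oplus\ell^2$.

\begin{Def}
$\hDiv$ is the set of pairs $(Z,\mu)$, where $Z\in\cZ$ and $\mu$ is an invertible function on $Z$ with $\mu(\lambda_k)-(-1)^k\in\ell^2$. It is a complex manifold with the charts just described. The \emph{spectral divisor} of $M\in\Mon$ is $(Z,a|_Z)$, where $Z$ is the zero divisor of $c$.
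\end{Def}

The pairs for which $Z$ has no multiple point are open and dense in $\hDiv$. They form the manifold $\Div_{tame}$ of \cite{K}, and there the two notions of spectral divisor agree.

\begin{prop}\label{P:mondiv}
$\Mon$ is a connected complex manifold. The spectral divisor is a surjective, locally biholomorphic map $\Mon\to\hDiv$, whose fibres are the pairs $\{M,LML\}$.
\end{prop}

For the proof let $\cC=\{c_\tau+f\mid\tau\in\C^*,\ f\in\Aodd\}\cong\C^*\times\Aodd$.

\begin{lem}\label{L:interp}
Let $c\in\cC$, and let $Z$ be its zero divisor.
\begin{enumerate}
\item We have $Z\in\cZ$. Suppose that $f/c$ is holomorphic and that at one end $f$ is $\ell^2(w^\beta)$, $O(|\xi|^jw^\beta)$ or $o(|\xi|^jw^\beta)$. Then the same holds for $f/c$ with $\beta-1$ in place of $\beta$.
\item The restriction $\Aev\to\ell^2(Z)$ is an isomorphism.
\item The map $\cC\to\cZ$, $c\mapsto Z$, is surjective and locally biholomorphic, with fibres $\{c,-c\}$.
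\end{enumerate}
\end{lem}

\begin{proof}
\emph{For (1).} Near the ends, and outside the parts $|s|<\frac12$ of the sets $\pm U_k$, we have $|c_\tau|\ge w/C$ and $c/c_\tau\to1$. The zeros of $c_\tau$ are $-\tau^{-2}$ and the $\xi_{k,0}^2$ with $k\ne0$, so Rouch\'e's theorem gives the count. From $c(\xi_k)=0$ we get $\sin s_k\in\ell^2$. The estimate for $f/c$ is clear outside the sets $|s|<\frac12$, and follows inside them from the maximum principle. All these bounds are locally uniform in $c$.

\emph{For (2).} We first show that $f\mapsto(f(\xi_{k,0}))_k$ gives isomorphisms $\Aev\to\ell^2(\Z)$ and $\Aodd\to\ell^2(\Z\setminus\{0\})$. If an even $f$ lies in the kernel, then $f/\sin\zeta$ is holomorphic and $o(1)$ at both ends. If an odd $f$ does, then $\zeta f/\sin\zeta$ is holomorphic, odd and $o(|\zeta|)$. In both cases $f=0$. For surjectivity take
$$ f=f_0(\zeta)+\frac{\xi-\xi^{-1}}{\xi+\xi^{-1}}\,f_1(\zeta)\;, $$
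where $f_0,f_1$ are Fourier transforms of functions in $L^2([-1,1])$, have the required parity, and $f_1(0)=0$. By \eqref{eq:PW}, $f$ is $\ell^2(w)$. For $k\ge1$ we have $f(\xi_{\pm k,0})=f_0(k\pi)\pm(1-(2k\pi)^{-2})^{1/2}f_1(k\pi)$, and in the even case $f(i)=f_0(0)$. By the theory of Fourier series these values can be prescribed freely in $\ell^2$.

By Schwarz's lemma $|f(\xi_k)-f(\xi_{k,0})|\le2|s_k|\sup_{U_k}|f|$, and $s_k\to0$. So moving the nodes to $Z$ is a compact perturbation. Therefore the restriction to $Z$ is Fredholm of index $0$ on $\Aev$ and of index $-1$ on $\Aodd$ (for odd $f$ we use the values $f(\xi_k)$ and the residue of $f/\xi$ modulo $p$). It is injective by (1) and Liouville's theorem.

\emph{For (3).} The $s_k$ and the coefficients of $p$ are given by contour integrals, so the map is holomorphic. A variation $\dot c$ produces $\dot s_k=-\dot c(\xi_k)/\partial_sc(\xi_k)$ and $\dot p\equiv\dot c\,(p/c)$ modulo $p$, and $|\partial_sc(\xi_k)|\to|\tau|^{\pm1}$. So up to an isomorphism the differential is the restriction of $\dot c\in\C\,\partial_\tau c_\tau\oplus\Aodd$ to $Z$, which has index $0$. If $\dot c$ lies in the kernel, then $\dot c/c$ is holomorphic with the limits $\pm\dot\tau/\tau$ at the two ends, and so it vanishes. Hence the map is locally biholomorphic.

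If $c$ and $\tilde c$ have the same zeros, then $\tilde c/c$ is a constant equal to both $\tilde\tau/\tau$ and $\tau/\tilde\tau$, hence to $\pm1$. Finally let $Z\in\cZ$, and replace $p$ by $p_0=\prod_{|k|\le N}(\lambda-\xi_{k,0}^2)$. For large $N$ the new divisor is close to that of $\sin\zeta$, so it is the divisor of some $c\in\cC$. If $\kappa^2=p_0(0)/p(0)$, then $\kappa\,c\,p/p_0$ lies in $\cC$ and has the divisor $Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mondiv}.]
Let $\mathcal G$ be the set of pairs $(c,a)\in\cC\times(\cos\zeta+\Aev)$ without a common zero. Its complement is locally the zero set of the resultant of $p$ and $a \bmod p$, which does not vanish identically. So $\mathcal G$ is open and connected. By Lemma~\ref{L:interp}(2),(3) the map $(c,a)\mapsto(Z,a|_Z)$ is locally biholomorphic from $\mathcal G$ onto $\hDiv$, with fibres $\{(\pm c,a)\}$.

For $(c,a)\in\mathcal G$ there is exactly one $d\in\cos\zeta+\Aev$ with $d|_Z=(a|_Z)^{-1}$, and it depends holomorphically on $(c,a)$. Then $b=(ad-1)/c$ is holomorphic, and $c\,(b+c_{1/\tau})=ad-1+c\,c_{1/\tau}$ is $\ell^2(w^2)$ at both ends. By Lemma~\ref{L:interp}(1), $b+c_{1/\tau}$ lies in $\Aodd$, with locally bounded norm. Thus $\Mon$ is the graph of a holomorphic map over $\mathcal G$.
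\end{proof}

\section{A normal form for the monodromy at one end}
\label{Se:normal}

For $q\in L^2([0,1])$ let $E_q$ be the solution of $E_q'=(tJ+qL)E_q$, $E_q(0)=\one$.

\begin{prop}\label{P:normal}
For every $M\in\Mon$ there are $R>1$, $q\in L^2([0,1])$ and twisted holomorphic maps $T_0,T_1:\{R<|\xi|\le\infty\}\to\SL(2,\C)$ with $T_0(\infty)=T_1(\infty)=\one$ such that
$$ g_0^{-1}Mg_0=T_1^{-1}\,E_q(1)\,T_0\;. $$
Locally in $\Mon$ one can keep $R$ fixed and choose $q$ and $T_0$ holomorphic in $M$, the latter with respect to the supremum norm.
\end{prop}

\begin{proof}
In this proof we use the variable $t$ and an orthonormal basis in which $J=\diag(-i,i)$ and $L=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $\IM t\ge0$ we have $K_{11}e^{it}=1+\ell^2(1)$, while $K_{12}e^{it}$ and $K_{21}e^{it}$ are $\ell^2(1)$. For $|t|\ge r$, with $r$ large, we put
$$ V_+=\begin{pmatrix}K_{11}e^{it}&0\\K_{21}e^{it}&(K_{11}e^{it})^{-1}\end{pmatrix},\qquad S_+=\begin{pmatrix}1&K_{12}/K_{11}\\0&1\end{pmatrix}, $$
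and $V_-(t)=LV_+(-t)L$, $S_-(t)=LS_+(-t)L$. Then
$$ K=V_\pm\,e^{tJ}S_\pm\quad\text{and}\quad V_\pm,\,S_\pm=\one+\ell^2(1)\qquad\text{for }\pm\IM t\ge0\;. $$
We choose $r$ so large that $|S_\pm-\one|\le\frac14$. For $x\in[0,1]$ and real $t$ let $W_\pm=e^{xtJ}(S_\pm-\one)e^{-xtJ}$ if $|t|>r$, and $W_\pm=0$ otherwise. Then $W_\pm^2=0$. The function $|W_\pm|$ does not depend on $x$, lies in $L^2(\R)$ and tends to $0$ at infinity.

\emph{A Riemann--Hilbert problem.} Let $\cK f(t)=\frac1{2\pi i}\int_\R\frac{f(t')}{t'-t}\dd t'$. Its boundary values $\cK_\pm$ from above and below have norm $1$ on $L^2(\R)$, and $\cK_+-\cK_-=\mathrm{id}$. So the equation
\begin{equation}\label{eq:BC}
\nu=\one+\cK_+(\nu W_-)-\cK_-(\nu W_+)
\end{equation}
has a unique solution with $\nu-\one\in L^2(\R)$, given by a Neumann series. The function $G=\one+\cK(\nu(W_--W_+))$ has the boundary values $G_\pm=\nu(\one-W_\pm)$. Therefore
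\begin{equation}\label{eq:jump}
G_+(\one+W_+)=G_-(\one+W_-)\qquad\text{and}\qquad|G-\one|\le C\,|\IM t|^{-1/2}\;.
\end{equation}
The function $L\nu(-t)L$ also solves \eqref{eq:BC}, so $G$ is twisted. In both half-planes $\det G-1$ lies in $H^1+H^2$, with the same boundary values. Their Fourier transform vanishes on both half-lines, so $\det G=1$.

\emph{The differential equation.} Let $\cL X=\partial_xX-t[J,X]$. We claim that
\begin{equation}\label{eq:LG}
\cL G=QG\qquad\text{with}\qquad Q(x)=\frac1{2\pi i}\Bigl[J,\int_\R\nu\,(W_--W_+)\,\dd t\Bigr]\;.
\end{equation}
Here $\int(W_--W_+)\dd t$ is the Fourier transform of an $L^2$-function, and $\int(\nu-\one)(W_--W_+)\dd t$ is bounded in $x$. Thus $Q\in L^2([0,1])$.

Suppose first that $W_\pm$ is cut off to $[-n,n]$. Then \eqref{eq:BC} is uniquely solvable in $L^2([-n,n])$ for any inhomogeneous term, and $\nu$ is differentiable in $x$. The derivation $\cL$ annihilates $\one$ and $W_\pm$, and $\cL\cK f=\cK\cL f+\frac1{2\pi i}[J,\int f]$. So $\cL\nu$ solves \eqref{eq:BC} with $Q$ in place of $\one$. This gives $\cL\nu=Q\nu$, and then $\cL G=QG$. As $n\to\infty$, the cut-off functions converge to $W_\pm$ in $L^2\cap L^\infty$, uniformly in $x$. Hence $\nu-\one$ converges in $L^2(\R)$ and $G(x,t)$ converges for $t\notin\R$, both uniformly in $x$. By Plancherel's theorem and the Cauchy--Schwarz inequality, $Q$ converges in $L^2([0,1])$. The integrated form of \eqref{eq:LG} passes to the limit, which proves the claim.

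The matrix $Q$ is off-diagonal, and it commutes with $L$ because $G$ is twisted. So $Q=qL$ with $q\in L^2([0,1])$.

\emph{Conclusion.} Put $P(x)=G\,e^{xtJ}S_\pm$ for $\pm\IM t>0$, $|t|>r$. The two boundary values are attained in $L^2_{\rm loc}$ and agree by \eqref{eq:jump}, so $P(x)$ is holomorphic on $|t|>r$. By \eqref{eq:LG} we have $P(x)=E_q(x)P(0)$. Let
$$ T_0=P(0)=G(0)S_\pm\qquad\text{and}\qquad T_1=P(1)K^{-1}=G(1)V_\pm^{-1}\;. $$
These functions are holomorphic on $|t|>r$ and are $O(1+|\IM t|^{-1/2})$. By the mean value property on unit discs they are bounded on $|t|>r+1$. So they are holomorphic at $\infty$, and letting $t\to i\infty$ shows that their value there is $\one$. We have $T_1K=E_q(1)T_0$, as required.

The same $r$ serves for all nearby $M$. The Neumann series then converges uniformly, and all bounds above are uniform. This gives the holomorphic dependence.
\end{proof}

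\section{The inverse problem for complex potentials}
\label{Se:inverse}

Let $\Phi:\hPot\to\hDiv$ assign to a potential the spectral divisor of its monodromy.

\begin{Def}\label{D:special}
Let $x\in[0,1]$. A divisor $(Z,\mu)\in\hDiv$ is \emph{$x$-special} if there are holomorphic functions $f_1,f_2$ of $\xi\in\C^*$, not both zero, with
$$ f_1=\mu f_2\ \text{ on }Z,\qquad|f_1|\le\frac{C\,w^x}{1+|\xi|},\qquad|f_2|\le\frac{C\,w^{1-x}}{1+|\xi|}\;. $$
The equation is one of jets, pulled back to the $\xi$-plane. We let $\hDiv_{reg}$ be the set of divisors that are not $x$-special for any $x\in[0,1]$.
\end{Def}

\begin{thm}\label{T:main}
\begin{enumerate}
\item $\hDiv_{reg}$ is open, and $\Phi$ induces a biholomorphic map $\hPot/2\pi i\Z\to\hDiv_{reg}$.
\item $\hDiv_{reg}$ is dense in $\hDiv$. Its connected components are the sets $\Phi(\Pot^m)$, $m\in\Z$.
\end{enumerate}
\end{thm}

\begin{rem}\label{R:compare}
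In \cite[Remark~15.2]{K} it is suggested that a blow-up of the space of divisors is needed at multiple points, and that the missing divisors are those which become special under translation. The space $\hDiv$ and Definition~\ref{D:special} are precise forms of these two ideas; the latter does not presuppose that the translation flow exists.

Restricting to $\Div_{tame}$ gives \cite[Theorem~15.1]{K} with two amendments. The potential is determined only modulo $2\pi i$. Moreover, the image of $\Pot^0$ alone is not dense, because it misses the non-empty open set $\Phi(\Pot^1)\cap\Div_{tame}$. The integer $m$ corresponds to the topological charge of sine-Gordon theory \cite{GN}.
\end{rem}

The proof needs three lemmas. We write $\asymp$ if the quotient of two quantities is bounded above and below by positive constants. For $M\in\Mon$ and $Y\in\C^2$ we put
$$ |Y|_x=w^{-x}|Y|+w^{x-1}|MY|\;, $$
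which is a norm depending on $\xi$.

\begin{lem}\label{L:special}
The spectral divisor of $M$ is $x$-special if and only if there is a holomorphic $Y:\C^*\to\C^2$, $Y\ne0$, with $|Y|_x\le C/(1+|\xi|)$.
\end{lem}

\begin{proof}
Given $Y$, take $f_1=Y_2$ and $f_2=(MY)_2=cY_1+dY_2$, and note that $ad\equiv1$ modulo $c$. Given $f_1,f_2$, take $Y=((f_2-df_1)/c,\ f_1)$. Then $MY=((af_2-f_1)/c,\ f_2)$, and the estimates follow from Lemma~\ref{L:interp}(1).
\end{proof}

\begin{lem}\label{L:cut}
Let $x\in[0,1]$. Suppose that $A=e^{x\zeta J}+o(w^x)$ and $B=e^{(1-x)\zeta J}+o(w^{1-x})$ at one end, and that $\det A=1$. Then near that end $|v|\asymp w^{-x}|A^{-1}v|+w^{x-1}|Bv|$, uniformly in $v\in\C^2$.
\end{lem}

\begin{proof}
As $A^{-1}$ is the adjugate of $A$, it equals $e^{-x\zeta J}+o(w^x)$. The matrices $w^{-x}e^{-x\zeta J}$ and $w^{x-1}e^{(1-x)\zeta J}$ have norm $1$ and preserve the two orthogonal eigenlines of $J$. On each of these lines one of them is isometric. So the right-hand side lies between $(1-o(1))|v|$ and $(2+o(1))|v|$.
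\end{proof}

For $R>1$ let $\cW$ be the Banach algebra of pairs $P=(P_\infty,P_0)$ of matrix functions with absolutely convergent Laurent series on $|\xi|=R$ resp.~$|\xi|=1/R$. Let $\cW_E$ be the subalgebra of boundary values of functions holomorphic between the two circles. Let $\cW_I$ be the subalgebra of pairs that extend holomorphically to the discs around $\infty$ and $0$ and vanish at $\infty$. Then $\cW=\cW_E\oplus\cW_I$. The projection $\Pi$ onto $\cW_E$ adds the non-negative powers of $P_\infty$ to the negative powers of $P_0$. We consider the Toeplitz operator
$$ \cT_P:\cW_E\to\cW_E,\qquad X\mapsto\Pi(PX)\;. $$

\begin{lem}\label{L:toeplitz}
Let $P\in\cW$ be twisted with $\det P=1$. Then $\cT_P$ is Fredholm. If it is invertible, then $X=\cT_P^{-1}\one$ is the only element of $\cW_E$ with $H:=PX\in\one+\cW_I$. In this case $X$ and $H$ are twisted and have determinant $1$, so that $H_0|_{\xi=0}=\diag(\rho,\rho^{-1})$ with $\rho\in\C^*$.
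\end{lem}

\begin{proof}
The operator $\Pi$ differs from a Riesz projection on each circle by the restrictions from one circle to the other, which are compact. A Riesz projection commutes with multiplication by a Laurent polynomial up to finite rank. Hence $[\Pi,P]$ is compact, and $\cT_{P^{-1}}$ inverts $\cT_P$ modulo compact operators. The equation $\cT_PX=\one$ says that $PX\in\one+\cW_I$. By uniqueness $X$ is twisted. The function $\det X=\det H$ is holomorphic on the Riemann sphere and equals $1$ at $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}.]
Let $\mathcal S_x\subset\Mon$ be the set of monodromies with $x$-special divisor, and $\Mon_{reg}=\Mon\setminus\bigcup_x\mathcal S_x$.

\emph{For (1).} By Proposition~\ref{P:mondiv} it suffices to show that $\Mon_{reg}$ is open and that the monodromy maps $\hPot/4\pi i\Z$ biholomorphically onto it.

\emph{Necessity and uniqueness.} Let $M$ be the monodromy of a potential. By \eqref{eq:frame}, Lemma~\ref{L:cut} applies at $\infty$ to $A=g(x)^{-1}F(x)g(0)$ and $B=g(1)^{-1}F(1)F(x)^{-1}g(x)$, and similarly at $0$. It gives
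\begin{equation}\label{eq:FY}
|F(x)Y|\asymp|Y|_x\quad\text{at both ends.}
\end{equation}
If $Y$ satisfies the estimate in Lemma~\ref{L:special}, then $F(x)Y$ is bounded and tends to $0$ at $\infty$, so $Y=0$. Thus $M\in\Mon_{reg}$.

Suppose that two potentials, with frames $F$ and $\tilde F$, have the same monodromy. They have the same $\tau$, so we may assume $u(0)=\tilde u(0)$. By \eqref{eq:FY}, $\tilde F(x)F(x)^{-1}$ is bounded, hence independent of $\xi$. By Proposition~\ref{P:direct} its limit along the real axis is $\tilde gg^{-1}$ at $\infty$ and $\tilde g^{-1}g$ at $0$. Hence $e^{(\tilde u-u)/2}=1$. It follows that $\tilde u=u$ and $\tilde F=F$, and so $\tilde u_y=u_y$.

\emph{The Toeplitz operators.} Now let $M\in\Mon$ be arbitrary. Let $q,T_j$ be the data of Proposition~\ref{P:normal} for $M$, and $\check q,\check T_j$ those for $M(1/\xi)$, which lies in $\Mon$ with $g_0^{-1}$ in place of $g_0$. Put
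$$ P_\infty(x)=E_q(x)\,T_0\,g_0^{-1},\qquad P_0(x,\xi)=\bigl(E_{\check q}(x)\,\check T_0\bigr)(1/\xi)\;g_0\;. $$
After enlarging $R$, this defines $P\in W^{1,2}([0,1],\cW)$, which locally depends holomorphically on $M$. We have $M=g_0T_1^{-1}E_q(1)E_q(x)^{-1}P_\infty(x)$, and a similar formula at $0$. So Lemmas~\ref{L:dirac} and \ref{L:cut} give
\begin{equation}\label{eq:PY}
|P_\infty(x)Y|\asymp|Y|_x\ \text{ at }\infty,\qquad|P_0(x)Y|\asymp|Y|_x\ \text{ at }0\;.
\end{equation}
The columns of the elements of $\ker\cT_{P(x)}$ continue across the two circles. They are exactly the holomorphic $Y:\C^*\to\C^2$ with $P_\infty(x)Y=O(1/\xi)$ at $\infty$ and $P_0(x)Y=O(1)$ at $0$. By \eqref{eq:PY} and Lemma~\ref{L:special}, the kernel is non-zero exactly if $M\in\mathcal S_x$.

We have $P(0)=Hg_0^{-1}$ with $H^{\pm1}\in\one+\cW_I$, so $\cT_{P(0)}$ has the inverse $X\mapsto g_0\Pi(H^{-1}X)$. By continuity every $\cT_{P(x)}$ has index $0$. Therefore
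\begin{equation}\label{eq:invertible}
\cT_{P(x)}\text{ is invertible}\quad\Longleftrightarrow\quad M\notin\mathcal S_x\;.
\end{equation}
In particular $\bigcup_{x\in I}\mathcal S_x$ is closed for every compact $I\subset[0,1]$, and $\Mon_{reg}$ is open.

\emph{Existence.} Let $M\in\Mon_{reg}$, and let $X(x)$, $H(x)$, $\rho(x)$ be given by Lemma~\ref{L:toeplitz}. Inversion is holomorphic in the Banach algebra $W^{1,2}([0,1],\operatorname{End}\cW_E)$. So these functions are of class $W^{1,2}$, and locally holomorphic in $M$.

We have $P_\infty(1)=T_1g_0^{-1}M$ and $P_0(1)=\check T_1(1/\xi)\,g_0M$. The uniqueness in Lemma~\ref{L:toeplitz} therefore gives
$$ X(0)=g_0,\qquad X(1)=M^{-1}g_0,\qquad\rho(0)=\rho(1)=\tau^{-1}\;. $$
Define $u\in W^{1,2}([0,1])$ by $e^{u/2}=\rho$ and $g(0)=g_0$. Then $u(1)-u(0)=4\pi im$ for some $m\in\Z$. The function
\begin{equation}\label{eq:Fdef}
F:=gX^{-1}=gH_\infty^{-1}P_\infty=gH_0^{-1}P_0
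\end{equation}
satisfies $F(0)=\one$ and $F(1)=(-1)^mM$. The factor $gH_\infty^{-1}$ is holomorphic at $\infty$ with value $g$, and $gH_0^{-1}$ is holomorphic at $0$ with value $g^{-1}$. By the differential equations for $P_\infty$ and $P_0$, the function
$$ F'F^{-1}-\tfrac14\xi\,gJg^{-1}-\tfrac14\xi^{-1}g^{-1}Jg $$
is, for almost every $x$, holomorphic on the Riemann sphere, hence independent of $\xi$. It is twisted, trace-free and square-integrable in $x$. So it equals $\frac i4u_yL$ with $u_y\in L^2([0,1])$. By \eqref{eq:alphax}, the potential $(u,u_y)\in\Pot^m$ has the frame $F$ and the monodromy $M$. It depends holomorphically on $M$, which proves (1).

\emph{For (2).} The statement on components follows from (1). For the density, fix $M^0\in\Mon$ and $x_0\in[0,1]$. Choose an operator $B$ of finite rank such that $\cT_P+B$ is invertible at $P=P(x_0,M^0)$. Near this point $\theta(P)=\det\bigl(\mathrm{id}-B(\cT_P+B)^{-1}\bigr)$ is holomorphic and Lipschitz, and it vanishes exactly where $\cT_P$ is not invertible. By \eqref{eq:invertible}, $\mathcal S_{x_0}$ is thus locally the zero set of a holomorphic function. It does not contain the monodromy of $u=0$, and $\Mon$ is connected. So it has no interior points.

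In a chart we can therefore choose a direction $e$ and a small $\eps>0$ such that
$$ \vartheta(x,\sigma)=\theta\bigl(P(x,M+\sigma e)\bigr) $$
has no zero on $|\sigma|=\eps$ for $(x,M)=(x_0,M^0)$. This persists for $M$ near $M^0$ and $x$ in a compact interval $I$ which is a neighbourhood of $x_0$ in $[0,1]$. Fix such an $M$. Expanding $P$ in powers of $\sigma$ shows that $x\mapsto\vartheta(x,\cdot)$ is absolutely continuous, with values in the bounded holomorphic functions on $|\sigma|<\eps$. Every zero of $\vartheta(x,\cdot)$ is a simple zero of some $\partial_\sigma^j\vartheta(x,\cdot)$. Near a simple zero, the zeros of $\partial_\sigma^j\vartheta$ form the graph of an absolutely continuous function $\sigma(x)$. So the $\sigma$ with $M+\sigma e\in\bigcup_{x\in I}\mathcal S_x$ lie on countably many rectifiable curves, which have area zero.

Hence the closed set $\bigcup_{x\in I}\mathcal S_x$ is nowhere dense near $M^0$. Finitely many such intervals cover $[0,1]$, so $M^0$ lies in the closure of $\Mon_{reg}$.
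\end{proof}

\section{The inverse problem for real potentials}
\label{Se:real}

Let $\Pot_\R\subset\Pot^0$ be the space of real potentials, and
$$ \Mon_\R=\{M\in\Mon\mid\tau>0,\ M(\xi)\in\mathrm{SU}(2)\text{ for }|\xi|=1\}\;. $$
Its elements are the matrices $\left(\begin{smallmatrix}a&-c^*\\c&a^*\end{smallmatrix}\right)$ with $a\in\cos\zeta+\Aev$, $c\in c_\tau+\Aodd$, $\tau>0$, and $|a|^2+|c|^2=1$ on the unit circle.

By Rouch\'e's theorem, applied to $1-\frac14\Delta^2$ and $\sin^2\zeta$, for any $\Delta\in2\cos\zeta+\Aev$ and large $N$ the function $\Delta^2-4$ has two zeros $\vkap_{k,1},\vkap_{k,2}$ in each $U_k$ with $|k|>N$, and $4N+2$ further zeros. The former satisfy $|s|<\frac12$. As in \cite[Definition~13.1]{K}, a potential is \emph{of finite type} if $\vkap_{k,1}=\vkap_{k,2}=\lambda_k$ for all large $|k|$.

\begin{thm}\label{T:real}
\begin{enumerate}
\item The monodromy is a real analytic diffeomorphism of $\Pot_\R$ onto $\Mon_\R$.
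\item A function $\Delta$ is the trace of the monodromy of a real potential if and only if
$$ \Delta-2\cos\zeta\in\Aev,\qquad\sum_{k\in\Z}\bigl|\Delta(\xi_{k,0})-2(-1)^k\bigr|<\infty,\qquad\Delta(\xi)\in[-2,2]\text{ for }|\xi|=1\;. $$
\item The real potentials of finite type are dense in $\Pot_\R$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{For (1).} A real potential has $(M^*)^{-1}=M$ and $\tau>0$. Conversely let $M\in\Mon_\R$. For a vector function $Y$ put $Y^\dagger(\xi)=J\,\overline{Y(1/\bar\xi)}$. Then
\begin{equation}\label{eq:dagger}
(AY)^\dagger=(A^*)^{-1}Y^\dagger\ \text{ if }\det A=1,\qquad\det(Y,Y^\dagger)=|Y|^2\ \text{ for }|\xi|=1\;.
\end{equation}
Suppose that $Y$ is holomorphic with $|Y|_x\le C/(1+|\xi|)$. Since $MY^\dagger=(MY)^\dagger$ and $w(1/\bar\xi)=w(\xi)$, the norm $|Y^\dagger|_x$ is bounded. As $P_\infty$ and $P_0$ have determinant $1$, \eqref{eq:PY} shows that $\det(Y,Y^\dagger)$ is bounded at $0$ and tends to $0$ at $\infty$. So it vanishes, and $Y=0$ by \eqref{eq:dagger}.

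Thus $M\in\Mon_{reg}$, and $M$ is the monodromy of some $(u,u_y)\in\hPot$. Because $\tau>0$, we can take $u(0)$ real. The potential $(\bar u,\bar u_y)$ has the monodromy $(M^*)^{-1}=M$, so by uniqueness it equals $(u,u_y)$. Hence the biholomorphic map from the proof of Theorem~\ref{T:main} takes $\Pot_\R$ onto $\Mon_\R$.

\emph{For (2).} For necessity, write $(-1)^kM(\xi_{k,0})=\one+A_k$ with $A_k\in\ell^2$. Then $\det M=1$ gives $\tr A_k=-\det A_k\in\ell^1$. The other two conditions are clear.

Conversely let $\Delta$ satisfy the conditions. On $U_k$ write $(-1)^k\Delta=2\cos s+\delta_k(s)$. Then $\delta_k(0)\in\ell^1$ and $\eps_k:=\sup|\delta_k|\in\ell^2$. At $\vkap_{k,j}$ we have $2-2\cos s=\delta_k(s)$, hence $|s|^2\le C(|\delta_k(0)|+\eps_k|s|)$. So $s(\vkap_{k,j})\in\ell^2$.

Since $\Delta^*=\Delta$, the zeros of $1-\frac14\Delta^2$ are symmetric under $\lambda\mapsto1/\bar\lambda$, which exchanges $U_k$ and $U_{-k}$. The zeros on the unit circle have even order, because the function is non-negative there. Let $Z$ consist of $\vkap_{k,1}$ and $1/\bar\vkap_{k,2}$ for $k>N$, of the further zeros with $|\lambda|>1$, and of the zeros on the unit circle with half their multiplicity. Then $Z\in\cZ$, so $Z$ is the divisor of some $c\in\cC$.

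The functions $1-\frac14\Delta^2$ and $cc^*$ have the same zeros, and $c_\tau^*=c_{1/\bar\tau}$. By Lemma~\ref{L:interp}(1) their quotient is the constant $\bar\tau/\tau$. It is positive on the unit circle, so it equals $1$ and $\tau$ is real. Replacing $c$ by $-c$ if necessary, we have $\tau>0$. Then
$$ \begin{pmatrix}\Delta/2&-c^*\\c&\Delta/2\end{pmatrix}\in\Mon_\R\;, $$
and (1) provides the potential.

\emph{For (3).} Near a given real potential, and for large $N$, consider the real analytic map into $\ell^2(\{k>N\},\C^2)$ given by
$$ z_k=\bigl((-1)^kK_{11}(\xi_k)-1,\ (-1)^kK_{12}(\xi_k)\bigr)\;. $$
We have $K=E(1)$, where $E=g^{-1}Fg_0$ solves the equation of Lemma~\ref{L:dirac} with $q=-\frac12u_z$ and $\gamma=\frac1{4\xi}Je^{uL}$. For a variation of the given potential of norm at most $1$, we have $\dot K=K\int_0^1E^{-1}(\dot qL+\dot\gamma)E\,\dd x$ at fixed $\xi$. Lemma~\ref{L:dirac}, the fact that $s_k\in\ell^2$, and Cauchy's inequality give at $\xi_k$
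$$ (-1)^k\dot K=\begin{pmatrix}a_k&-b_k\\-b_k&-a_k\end{pmatrix}+O(\eps_k),\qquad(-1)^k\partial_sK=J+O(\eps_k)\;. $$
Here $a_k=\int_0^1\dot q\cos(2\pi kx)\,\dd x$, $b_k=\int_0^1\dot q\sin(2\pi kx)\,\dd x$, and $(\eps_k)\in\ell^2$ does not depend on the variation. From $K_{21}(\xi_k)=0$ we get $\dot s_k=b_k+O(\eps_k)$. Hence $\dot z_k=(a_k,-2b_k)+O(\eps_k)$.

Every complex $\dot q\in L^2$ with mean zero comes from a real variation, because $\dot q=-\frac14(\dot u_x-i\dot u_y)$. So the leading term has a right inverse whose norm is bounded independently of $N$, while the norm of the error tends to $0$ as $N\to\infty$. For large $N$ the map is therefore a submersion at the given potential. So the truncations of the given sequence $(z_k)$ are eventually attained, by real potentials which converge to the given one.

If $z_k=0$, then $M(\xi_k)=\pm\one$, and $\Delta^2-4=(a-d)^2+4bc$ has a double zero at $\lambda_k$. By reality the same holds in $U_{-k}$. So these potentials are of finite type.
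\end{proof}

\section{Spectral data of real solutions on a horizontal strip}
\label{Se:strip}

For a potential and large $k>0$ we put
$$ \varrho_k=|s(\vkap_{k,1})-s_k|+|s(\vkap_{k,2})-s_k|\ \asymp\ \tfrac1k\bigl(|\vkap_{k,1}-\lambda_k|+|\vkap_{k,2}-\lambda_k|\bigr)\;. $$

\begin{thm}\label{T:strip}
Let $0<h\le\infty$. A real potential is the Cauchy data of a real solution of the sinh-Gordon equation with period $1$ on the strip $|y|<h$ if and only if
$$ \limsup_{k\to\infty}\varrho_k^{1/k}\le e^{-2\pi h}\;. $$
\end{thm}

We first relate $\varrho_k$ to the trace-free part $K^\circ=K-\frac12\Delta\one$, which equals $\sin\zeta\,J+o(w)$ at $\infty$. On $U_k$ we regard it as a function of $s$.

\begin{lem}\label{L:rho}
For large $k$ we have $|K^\circ(s_k)|\le C\varrho_k$, and $\varrho_k\le C|K^\circ(s_0)|$ whenever $|s_0|\le\frac12$.
\end{lem}

\begin{proof}
On $U_k$ we have
\begin{equation}\label{eq:Qk}
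K^\circ(s)=K^\circ(s_0)+(s-s_0)Q(s),\qquad Q(s)=(-1)^k\,\frac{\sin s-\sin s_0}{s-s_0}\,J+o(1)\;.
\end{equation}
So $Q^{-1}$ and $1/Q_{21}$ are bounded. The matrix $K^\circ$ is singular at $\vkap_{k,j}$, and $K^\circ_{21}(s_k)=0$. Hence these three points have distance $O(|K^\circ(s_0)|)$ from $s_0$. This is the second inequality.

The function $(a-d)^2+4bc$ is a bounded holomorphic multiple of $\prod_j(s-s(\vkap_{k,j}))$. Its value at $s_k$, where $c=0$, gives $a-d=O(\varrho_k)$ there. Its derivative then gives $b\,\partial_sc=O(\varrho_k)$, and $|\partial_sc(s_k)|\to|\tau|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:strip}.]
We fix $0<h'<h$.

\emph{Necessity.} Let $u$ be a solution on the strip, and $\dd F=\alpha F$ with $F(0)=\one$. Put $E(y)=g(iy)^{-1}F(iy)g_0$. By \eqref{eq:gauge}, Lemma~\ref{L:dirac} applies with $\pm it$ in place of $t$. Let $e_\pm$ be unit vectors with $Je_\pm=\pm ie_\pm$. Then on $U_k$, as $k\to\infty$,
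$$ v_\pm:=e^{-h't}E(\pm h')^{-1}e_\pm=e_\pm+o(1)\;. $$
Up to conjugation with $g(iy)$, the matrix $E(y)KE(y)^{-1}$ is the monodromy of the Cauchy data on the line $\IM z=y$. So it is bounded on $\bigcup_k U_k$, and
$$ \det(v_\pm,Kv_\pm)=e^{-2h't}\det\bigl(e_\pm,\,E(\pm h')KE(\pm h')^{-1}e_\pm\bigr)=O(e^{-2\pi kh'})\;. $$
In the holomorphic basis $(v_+,v_-)$ the off-diagonal entries of $K^\circ$ are therefore $O(e^{-2\pi kh'})$. Its diagonal entries are $\pm(i\sin\zeta+o(1))$, and by Rouch\'e's theorem they vanish at a point with $|s|<\frac12$. Lemma~\ref{L:rho} gives $\varrho_k=O(e^{-2\pi kh'})$.

\emph{Sufficiency.} We construct an analogue of $P_\infty$ which is holomorphic in $z$ on the rectangle $\Omega=\{|x|<3,\ |y|<h'\}$.

Let $n$ be large, and consider the discs $B_k=\{|t-k\pi|<\frac34\}$ with $|k|>n$. We define a piecewise holomorphic function $\Lambda$ on $|t|>(n+\frac12)\pi$. Outside the discs let $\Lambda=K^\circ/\sqrt{\det K^\circ}$. On $B_k$ with $k>n$ let $\Lambda=Q/\sqrt{\det Q}$, with $Q$ from \eqref{eq:Qk} for $s_0=s_k$. The roots are chosen such that $\Lambda=J+o(1)$. Outside the discs we have $\Lambda(-t)=-L\Lambda(t)L$, and we define $\Lambda$ on $B_{-k}$ by this formula. Then $\Lambda^2=-\one$, and
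$$ \Psi=e^{zt\Lambda}=\cos(zt)\,\one+\sin(zt)\,\Lambda $$
is twisted with determinant $1$.

Both definitions of $\Lambda$ are holomorphic on a collar of fixed width around $\partial B_k$. By \eqref{eq:Qk} and Lemma~\ref{L:rho} they differ there by $O(\varrho_{|k|})$. So on these collars, uniformly for $z\in\Omega$,
$$ W:=\Psi_{\rm out}\Psi_{\rm in}^{-1}-\one=O\bigl(\varrho_{|k|}\,e^{2\pi|k|h'}\bigr)\;, $$
which decays exponentially by hypothesis.

Let $\cK$ now be the Cauchy transform on the union of the positively oriented circles $\partial B_k$. We solve $\nu=\one+\cK_{\rm out}(\nu W)$ in the space of functions whose $C^{1/2}$-norms on the circles are uniformly bounded. By the Plemelj--Privalov theorem, the operator $\nu\mapsto\cK_{\rm out}(\nu W)$ has norm at most $C\sum_{|k|>n}\|W\|_{C^{1/2}(\partial B_k)}$, which is less than $\frac12$ for large $n$. The function $G=\one+\cK(\nu W)$ is bounded, is holomorphic in $z$, tends to $\one$ as $t\to\infty$, and satisfies $G_{\rm in}=G_{\rm out}(\one+W)$. By Liouville's theorem $\det G=1$, and $G$ is the only such function. Hence it is twisted, and $G=\one$ for $z=0$.

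Thus $P_\infty=G\Psi g_0^{-1}$ is holomorphic in $z\in\Omega$ and in large $\xi$. We put $P_0=(P_\infty^*)^{-1}$. The holomorphic function $\partial_zP_\infty P_\infty^{-1}=G_zG^{-1}+t\,G\Lambda G^{-1}$ is $tJ+o(t)$. Therefore
\begin{equation}\label{eq:Pz}
\begin{aligned}
\partial_zP_\infty\,P_\infty^{-1}&=\tfrac14\xi J+O(1),&\qquad\partial_{\bar z}P_\infty&=0\;,\\
\partial_{\bar z}P_0\,P_0^{-1}&=\tfrac14\xi^{-1}J+O(1),&\qquad\partial_zP_0&=0\;.
\end{aligned}
\end{equation}
For $z=0$ we have $P=(g_0^{-1},g_0)$, so $\cT_{P(z)}$ has index $0$ as before. If $Y$ is a column of an element of its kernel, then $P_0Y^\dagger=(P_\infty Y)^\dagger$ and $P_\infty Y^\dagger=(P_0Y)^\dagger$ are bounded. As in the proof of Theorem~\ref{T:real}(1), $\det(Y,Y^\dagger)=0$ and $Y=0$. So Lemma~\ref{L:toeplitz} yields $X$, $H$ and $\rho$, real analytic on all of $\Omega$.

Define $u$ on $\Omega$ by $e^{u/2}=\rho$ and $u(0)=-2\ln\tau\in\R$, and define $F$ by \eqref{eq:Fdef}. By \eqref{eq:Pz}, $\partial_zF\,F^{-1}$ has the principal part $\frac14\xi gJg^{-1}$ at $\infty$ and the value $-\frac14u_zL$ at $0$. Likewise $\partial_{\bar z}F\,F^{-1}$ has the principal part $\frac14\xi^{-1}g^{-1}Jg$ at $0$ and the value $\frac14u_{\bar z}L$ at $\infty$. So $\dd F=\alpha F$, and $u$ is a real analytic solution of the sinh-Gordon equation, possibly complex-valued.

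It remains to identify its Cauchy data. Let $\tilde g$ and $\tilde F$ belong to the given potential, let $x\in[0,2]$, and put $E=\tilde g^{-1}\tilde Fg_0$, so that $E(2)=K^2$. We claim that $E(x)\Psi(x)^{-1}$ is bounded at $\infty$. On the discs both factors are bounded. Outside them let $v$ be a unit eigenvector of $\Lambda$ for $\pm i$. It is an eigenvector of $K$ with eigenvalue $\mu_\pm=e^{\pm i\zeta}+o(w)$, and $\mu_+\mu_-=1$ gives $|\mu_\pm|\asymp|e^{\pm it}|$. By \eqref{eq:frame},
$$ |E(x)v|\le Cw^x\qquad\text{and}\qquad|E(x)v|=|\mu_\pm|^2\,|E(x)E(2)^{-1}v|\le C|\mu_\pm|^2w^{2-x}\;. $$
One of these estimates reads $|E(x)v|\le C|e^{\pm ixt}|$. The eigenprojections of $\Lambda$ are bounded, so the claim follows.

Hence $\tilde g^{-1}\tilde FP_\infty^{-1}=E\Psi^{-1}G^{-1}$ is holomorphic at $\infty$. The limit along the real axis shows that its value there is $\one$. By reality $\tilde g\tilde FP_0^{-1}$ is holomorphic at $0$ with value $\one$. The uniqueness in Lemma~\ref{L:toeplitz} now gives $X=\tilde F^{-1}\tilde g$ and $g^2=\tilde g^2$. So $g=\tilde g$ and $F=\tilde F$ on $[0,2]$, and $u$ has the given Cauchy data there.

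A real analytic solution is determined by its Cauchy data on an interval. Therefore $\bar u=u$ and $u(z+1)=u(z)$, so $u$ extends periodically to $|y|<h'$. For the same reason the solutions for different $h'<h$ agree.
\end{proof}

\section{Perspectives}

Theorem~\ref{T:real} reduces the study of real isospectral sets to the equation $aa^*+cc^*=1$ with $a+a^*$ prescribed. We have not determined their topology when infinitely many double points are present. Also, the approximation in Theorem~\ref{T:real}(3) preserves the period of the metric but not the closing conditions of the surface. Preserving these as well would give an approximation of constant mean curvature annuli, along a closed curve, by cylinders of finite type.

\end{document}
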